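\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsrefs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\de}{\left.\frac{d}{d\varepsilon}\right|_{\varepsilon=0}}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\glob}{glob}

\usepackage{hyperref}

\begin{document}

\title[Unitarily invariant area measures]{A short proof of Wannerer's theorem on unitarily invariant area measures}
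\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wannerer's presentation of the module of unitarily invariant area measures by two generators and two relations is given a short proof. Differentiation of densities in the complex normal direction is shown to be a module endomorphism of square zero. Together with globalization, it embeds the module into two copies of the algebra of unitarily invariant valuations, where the relations can be read off.
\end{abstract}

\maketitle

\section{Introduction}

The additive kinematic formulas compute the mean value of a geometric functional on the Minkowski sum of a fixed and a randomly rotated convex body. For the classical area measures of convex bodies $K,L\subset\RR^d$ and Borel sets $A,A'\subset S^{d-1}$, Schneider \cite{schneider75} obtained
$$\int_{O(d)} S_{d-1}(K+gL,A\cap gA')\;dg=\frac{1}{d\omega_d}\sum_{i+j=d-1}\binom{d-1}{i}S_i(K,A)\,S_j(L,A'),$$
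where $\omega_d$ is the volume of the unit ball. When the orthogonal group is replaced by $U(n)$, such formulas are found by algebraic means. Fu \cite{fu06} determined the algebra $\Val^{U(n)}$ of unitarily invariant valuations under the Alesker product, in terms of two generators $s$ and $t$, and Bernig and Fu \cite{bernig_fu11} deduced the global kinematic formulas. Following the treatment of curvature measures by Bernig, Fu, and Solanes \cite{bernig_etal14}, Wannerer \cite{wannerer_module} made the space $\Area^{U(n)}$ of unitarily invariant area measures into a module over $\Val^{U(n)}$. His description of this module underlies the local formulas of \cite{wannerer_ig}.

\begin{theorem*}[Wannerer \cite{wannerer_module}]
Define polynomials $p_k$ and $q_k$ in $s$ and $t$ by
\begin{equation}\label{eq_pq}
\sum_{k\geq0}p_kx^k=\frac{1}{1+tx+sx^2},\qquad \sum_{k\geq0}q_kx^k=-\frac{1}{(1+tx+sx^2)^2}.
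\end{equation}
For every $n\geq 1$ there is an isomorphism of $\Val^{U(n)}$-modules
$$\Area^{U(n)}\cong(\Val^{U(n)}\oplus\Val^{U(n)})/I_n,$$
where the submodule $I_n$ is generated by $(p_n,-q_{n-1})$ and $(0,p_n)$.
\end{theorem*}

The proof in \cite{wannerer_module} first finds a basis of $\Area^{U(n)}$, using angular area measures and the centroid map. It then computes the action of $s$ and $t$ on each basis element, which involves a Rumin differential. Closed formulas for the action of monomials follow by induction, and the first relation is verified by binomial summation, separately for even and odd $n$.

The purpose of this note is to prove the theorem without any of these steps. In particular, we never compute the action of $s$ or $t$ on an area measure.

In Section~\ref{sec_val} we recall that the density of a smooth area measure at a unit vector $v$ is a polynomial in the Hessian of the support function. Convolution with a valuation acts on this polynomial by averaging translates of it, and therefore commutes with directional derivatives. In the hermitian case there is a distinguished direction, the projection onto the line through $\ii\,v$. In Section~\ref{sec_unitary} we use it to define a module endomorphism $\partial$ of $\Area^{U(n)}$ with $\partial^2=0$. In Section~\ref{sec_module} a single dimension count yields the following result. Here $u=4s-t^2$, $\glob\Psi$ is the total mass of $\Psi$, and $\FF$ is Alesker's Fourier transform.

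\begin{theorem*}
The map $\Psi\mapsto\frac2\pi(\FF\glob\Psi,\ \FF\glob\partial\Psi)$ is an isomorphism of $\Area^{U(n)}$ onto the submodule of $\Val^{U(n)}\oplus\Val^{U(n)}$ generated by $(t,u)$ and $(u,0)$.
\end{theorem*}

Wannerer's relations are then simply the linear relations between $(t,u)$ and $(u,0)$.

The operator $\partial$ has appeared before in other forms. Up to a constant factor, it is the nilpotent piece $B_{k,q}\mapsto\Gamma_{k-1,q}$ of the operator $J$ of Bernig \cite{bernig19}, and it is dual to multiplication by the element $\bar v$ of Wannerer \cite{wannerer_ig}. That it is a module homomorphism can be extracted from the local kinematic formulas in these papers, both of which pass through tensor valuations. The relations in \cite{wannerer_ig} are derived from the module theorem, and \cite{bernig19} quotes them as known. Our contribution is to obtain $\partial$ directly and to deduce the module theorem from it.

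From \cite{wannerer_module} we take the choice of generators, the idea of detecting relations by globalization, and two polynomial identities, which we prove again. No result of that paper is assumed. The external results we use, namely Fu's theorem and basic facts on valuations and invariant forms, are all used in the original proof as well, and are stated below.

\section{Valuations and area measures}\label{sec_val}

\subsection{Definitions and results from valuation theory}

Let $V=\CC^n$, $n\geq1$, with its real inner product and its complex orientation. We write $J$ for multiplication by $\ii$, $S$ for the unit sphere, and $SV=V\times S$. Let $\calK$ be the space of convex bodies in $V$, and $\calK^{sm}$ the dense subset of bodies with smooth, positively curved boundary. The support function of $K$ is denoted by $h_K$. Let $\Val$ be the Banach space of continuous, translation-invariant valuations on $\calK$, and $\Val^{sm}$ the Fr\'echet space of smooth ones. We need the following facts.

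\begin{itemize}
\item[(a)] The valuations $\phi_L=\vol(\,\cdot+L)$, $L\in\calK^{sm}$, are smooth and span a dense subspace of $\Val$ \cite{alesker01}.
\item[(b)] The convolution $*$ is a continuous, commutative, associative product on $\Val^{sm}$ with unit $\vol$, and $\phi_L*\psi=\psi(\,\cdot+L)$ \cite{bernig_fu06}.
\item[(c)] The Fourier transform $\FF\phi=\widehat\phi$ is an involution of the space of even smooth valuations which commutes with rotations. It turns the Alesker product into the convolution: $\widehat{\phi\cdot\psi}=\widehat\phi*\widehat\psi$ \cites{alesker03,bernig_fu06}.
\item[(d)] The space $\Val^{U(n)}$ of unitarily invariant elements of $\Val$ has dimension $\binom{n+2}{2}$ and consists of smooth, even valuations \cites{alesker01,alesker03}.
\item[(e)] Let $N(K)\subset SV$ denote the normal cycle of $K$. For every translation-invariant, smooth $(2n-1)$-form $\omega$ on $SV$, the map $K\mapsto\int_{N(K)}\omega$ belongs to $\Val^{sm}$. In particular, it is continuous \cites{alesker06,alesker_fu08}.
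\end{itemize}

\subsection{Area measures and their densities}

A form $\omega$ as in (e) defines the \emph{smooth area measure}
$$\Psi(K,A)=\int_{N(K)\cap(V\times A)}\omega,\qquad K\in\calK,\quad A\subset S\ \text{Borel}.$$
For $f\in C^\infty(S)$ we put $\Psi_f(K)=\int_S f\,d\Psi(K,\,\cdot\,)$, so that $\Psi_f\in\Val^{sm}$. The \emph{globalization} of $\Psi$ is $\glob\Psi=\Psi_1$. The action of $\phi\in\Val^{sm}$ on area measures is defined in \cite{wannerer_module} by requiring
\begin{equation}\label{eq_action}
(\phi*\Psi)_f=\phi*\Psi_f\qquad\text{for all } f\in C^\infty(S).
\end{equation}
At most one area measure $\phi*\Psi$ satisfies \eqref{eq_action}, and the module axioms are inherited from (b). In the invariant case, existence will be part of Lemma~\ref{lem_action}. Taking $f=1$ gives
\begin{equation}\label{eq_glob}
\glob(\phi*\Psi)=\phi*\glob\Psi.
\end{equation}

\begin{definition}
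Put $m=2n-1$. Let $v\in S$, let $X$ be a symmetric endomorphism of $v^\perp$, and let $v,e_1,\ldots,e_m$ be a positively oriented orthonormal basis of $V$. The \emph{density} of $\omega$ is
\begin{equation}\label{eq_density}
P_\omega(v,X)=\omega_{(0,v)}\big((Xe_1,e_1),\ldots,(Xe_m,e_m)\big).
\end{equation}
\end{definition}

The density does not depend on the basis, and it is a polynomial in $X$. It vanishes if $\omega$ is a multiple of the contact form $\alpha=\langle v,dx\rangle$ or of $d\alpha$. Such polynomials are a standard tool, see \cite{bernig_fu11}*{Section 2} and \cite{abardia_wannerer15}. For $K\in\calK^{sm}$ let $H_K(v)$ be the restriction to $v^\perp$ of the Hessian of $h_K$ at $v$.

\begin{lemma}\label{lem_density}
Two forms define the same area measure if and only if they have the same density.
\end{lemma}

\begin{proof}
By linearity we may compare $\omega$ with $0$. For $K\in\calK^{sm}$ the map $v\mapsto(\nabla h_K(v),v)$ is an orientation-preserving parametrization of $N(K)$, with differential $e\mapsto(H_K(v)e,e)$. Therefore
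$$\Psi(K,A)=\int_A P_\omega(v,H_K(v))\;dv.$$
If $P_\omega=0$, then each $\Psi_f$ vanishes on $\calK^{sm}$, and on $\calK$ by continuity. Conversely, if $\Psi=0$, then the continuous function $P_\omega(v,H_K(v))$ of $v$ vanishes for each $K\in\calK^{sm}$. Given $v$, every positive definite $X$ equals $H_K(v)$ for some $K$: take the ellipsoid with $h_K(\lambda v+w)^2=\lambda^2+\langle Xw,w\rangle$ for $w\in v^\perp$. So the polynomial $P_\omega(v,\,\cdot\,)$ vanishes on an open set, and hence identically.
\end{proof}

We may thus write $P_\Psi$ in place of $P_\omega$.

\section{Unitarily invariant area measures}\label{sec_unitary}

\subsection{Invariant forms and the module structure}

Let $\Area^{U(n)}$ be the space of smooth area measures with $\Psi(gK,gA)=\Psi(K,A)$ for all $g\in U(n)$. By averaging, each of them is defined by a form invariant under translations and $U(n)$. Use coordinates $x_j+\ii\,y_j$ on $V$ and $\xi_j+\ii\,\eta_j$ on $S$. The algebra of invariant forms on $SV$ is generated by $\alpha$, $d\alpha$, and
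\begin{gather*}
\beta=\sum_j(\xi_j\,dy_j-\eta_j\,dx_j),\qquad \gamma=\sum_j(\xi_j\,d\eta_j-\eta_j\,d\xi_j),\qquad \theta_0=\sum_j d\xi_j\wedge d\eta_j,\\
\theta_1=\sum_j(dx_j\wedge d\eta_j-dy_j\wedge d\xi_j),\qquad \theta_2=\sum_j dx_j\wedge dy_j,
\end{gather*}
see \cite{park02} and \cite{bernig_fu11}*{Section 3}. Modulo $\alpha$ and $d\alpha$, an invariant $(2n-1)$-form is therefore $\beta\wedge R+\gamma\wedge R'$, where $R$ and $R'$ are homogeneous polynomials of degree $n-1$ in $\theta_0,\theta_1,\theta_2$. Counting monomials, we obtain
\begin{equation}\label{eq_upper}
\dim\Area^{U(n)}\leq 2\binom{n+1}{2}.
\end{equation}
We denote by $B$ and $\Gamma$ the area measures defined by
$$\frac{1}{2(n-1)!}\,\beta\wedge\theta_2^{n-1}\qquad\text{and}\qquad\frac{1}{2\pi(n-1)!}\,\gamma\wedge\theta_2^{n-1},$$
respectively. In \cite{wannerer_module} they are called $B_{2n-1,n-1}$ and $\Gamma_{2n-2,n-1}$.

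\begin{lemma}\label{lem_action}
The valuations $\bar\phi_L=\int_{U(n)}\phi_{gL}\,dg$, $L\in\calK^{sm}$, span $\Val^{U(n)}$. For $\Psi\in\Area^{U(n)}$, the area measure $\bar\phi_L*\Psi$ exists, lies in $\Area^{U(n)}$, and has density
\begin{equation}\label{eq_translate}
P_{\bar\phi_L*\Psi}(v,X)=\int_{U(n)}P_\Psi\big(v,X+H_{gL}(v)\big)\;dg.
\end{equation}
\end{lemma}

\begin{proof}
Averaging is a continuous projection of $\Val$ onto the finite-dimensional space $\Val^{U(n)}$, so the first claim follows from (a).

Let $\omega$ define $\Psi$. The map $F_L(x,v)=(x+\nabla h_L(v),v)$ carries $N(K)$ onto $N(K+L)$ and does not change $v$. Hence the form $\int F_{gL}^*\omega\,dg$ defines the invariant area measure $\int\Psi(\,\cdot+gL)\,dg$, which satisfies \eqref{eq_action} for $\phi=\bar\phi_L$ by (b). The differential of $F_{gL}$ sends $(Xe,e)$ to $(Xe+H_{gL}(v)e,e)$, and \eqref{eq_translate} follows from \eqref{eq_density}.
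\end{proof}

\subsection{An endomorphism of square zero}

For $v\in S$ let $E_v$ be the orthogonal projection of $v^\perp$ onto the line $\RR Jv$.

\begin{proposition}\label{prop_partial}
There is a unique linear map $\partial\colon\Area^{U(n)}\to\Area^{U(n)}$ with
\begin{equation}\label{eq_partial}
P_{\partial\Psi}(v,X)=\frac1\pi\de P_\Psi(v,X+\varepsilon E_v).
\end{equation}
It commutes with the action of $\Val^{U(n)}$, and it satisfies $\partial^2=0$ and $\partial B=\Gamma$.
\end{proposition}

\begin{proof}
Let $\omega$ be an invariant form defining $\Psi$, and let $Z$ be the invariant vector field $Z_{(x,v)}=(Jv,0)$ on $SV$. Choose $e_1=Jv$ in \eqref{eq_density} and put $w_j=(Xe_j,e_j)$. Replacing $X$ by $X+\varepsilon E_v$ adds $\varepsilon Z$ to $w_1$ and leaves the other $w_j$ unchanged. Moreover, $\gamma(w_j)=\langle Jv,e_j\rangle=\delta_{1j}$. Consequently,
\begin{equation}\label{eq_affine}
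\begin{split}
P_\omega(v,X+\varepsilon E_v)&=P_\omega(v,X)+\varepsilon\,\omega(Z,w_2,\ldots,w_m)\\
&=P_\omega(v,X)+\varepsilon\,P_{\gamma\wedge i_Z\omega}(v,X).
\end{split}
\end{equation}
Thus the invariant form $\frac1\pi\gamma\wedge i_Z\omega$ has the density required in \eqref{eq_partial}. By Lemma~\ref{lem_density}, the area measure $\partial\Psi$ which it defines depends only on $\Psi$, and is the only one with this density.

The derivative \eqref{eq_partial} commutes with the averaged translation \eqref{eq_translate}. By Lemma~\ref{lem_action}, $\partial$ therefore commutes with all of $\Val^{U(n)}$. Since \eqref{eq_affine} is affine in $\varepsilon$, we have $\partial^2=0$. Finally, $i_Z\beta=1$ and $i_Z\theta_2=-\alpha$, so that $\gamma\wedge i_Z(\beta\wedge\theta_2^{n-1})\equiv\gamma\wedge\theta_2^{n-1}$ modulo $\alpha$. This gives $\partial B=\Gamma$.
\end{proof}

\section{The module of unitarily invariant area measures}\label{sec_module}

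\subsection{The unitary valuation algebra}

We write $\calA$ for $\Val^{U(n)}$ with the Alesker product. In terms of the hermitian intrinsic volumes $\mu_{k,q}$ of \cite{bernig_fu11}, put
$$t=\frac2\pi\mu_{1,0},\qquad s=\frac1\pi\Big(\mu_{2,1}+\frac12\mu_{2,0}\Big),\qquad u=4s-t^2.$$
Since $t^2=\frac2\pi(\mu_{2,0}+\mu_{2,1})$, we have $u=\frac2\pi\mu_{2,1}$.\footnote{The arXiv version of \cite{wannerer_module} misprints this as $u=\frac2\pi\mu_{2,0}$, but uses the correct formula for $\widehat u$.} By \cite{bernig_fu11}*{Theorem 3.2 and Proposition 3.4}, $\glob B=\mu_{2n-1,n-1}=\widehat{\mu_{1,0}}$ and $\glob\Gamma=\mu_{2n-2,n-1}=\widehat{\mu_{2,1}}$. In other words,
\begin{equation}\label{eq_globBG}
\glob B=\frac\pi2\,\widehat t,\qquad\glob\Gamma=\frac\pi2\,\widehat u.
\end{equation}

\begin{theorem}[Fu \cite{fu06}]\label{thm_fu}
Let $\sum_k f_kx^k=\log(1+tx+sx^2)$. Then $s$ and $t$ generate $\calA$, and $\calA=\RR[s,t]/(f_{n+1},f_{n+2})$.
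\end{theorem}

\begin{lemma}\label{lem_algebra}
The following statements hold in $\calA$.
\begin{itemize}
\item[(i)] $tp_n=uq_{n-1}$.
\item[(ii)] $u\phi=0$ if and only if $\phi\in p_n\calA$.
\item[(iii)] $\dim u\calA=\binom{n+1}{2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We compute in $\RR[s,t]=\RR[t,u]$. Put $Q=1+tx+sx^2$ and $\vartheta=x\frac{d}{dx}$. Then $\vartheta\log Q=(tx+2sx^2)/Q$, and hence
$$\vartheta^2\log Q=\frac{tx}{Q}+\frac{ux^2}{Q^2},\qquad(2+tx)\,\vartheta\log Q=2tx+\frac{ux^2}{Q}.$$
Comparing the coefficients of $x^{n+1}$ and $x^{n+2}$, respectively, gives two identities found in \cite{wannerer_module}:
$$(n+1)^2f_{n+1}=tp_n-uq_{n-1},\qquad 2(n+2)f_{n+2}+(n+1)tf_{n+1}=up_n.$$
The first proves (i). By the second,
\begin{equation}\label{eq_newrel}
\calA=\RR[t,u]/(f_{n+1},\,up_n).
\end{equation}
Modulo $u$ we have $Q\equiv(1+tx/2)^2$, so $f_{n+1}$ is congruent to a nonzero multiple of $t^{n+1}$. Hence $\calA/u\calA=\RR[t]/(t^{n+1})$, and (d) gives
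$$\dim u\calA=\binom{n+2}{2}-(n+1)=\binom{n+1}{2}.$$

It remains to prove (ii). By \eqref{eq_newrel}, $up_n=0$ in $\calA$. Conversely, suppose that $u\phi=af_{n+1}+bup_n$ in $\RR[t,u]$. The prime $u$ does not divide $f_{n+1}$, so it divides $a$. Cancelling $u$ shows that $\phi=bp_n$ in $\calA$.
\end{proof}

\subsection{The main theorem}

As in \cite{wannerer_module}, the algebra $\calA$ acts on $\Area^{U(n)}$ through the Fourier transform. We abbreviate this action by $\phi\Psi=\widehat\phi*\Psi$.

\begin{theorem}\label{thm_main}
The homomorphism of $\calA$-modules
$$\calA\oplus\calA\to\Area^{U(n)},\qquad(\phi,\psi)\mapsto\phi B+\psi\Gamma,$$
is surjective, and its kernel is the submodule $I_n$ generated by $(p_n,-q_{n-1})$ and $(0,p_n)$.
\end{theorem}

We deduce this from the second theorem of the introduction, which we now restate. Put $G=\frac2\pi\,\FF\circ\glob$ and
$$\iota\colon\Area^{U(n)}\to\calA\oplus\calA,\qquad\iota(\Psi)=\big(G(\Psi),\,G(\partial\Psi)\big).$$

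\begin{theorem}\label{thm_embedding}
The map $\iota$ is an injective homomorphism of $\calA$-modules. Its image is generated by $\iota(B)=(t,u)$ and $\iota(\Gamma)=(u,0)$.
\end{theorem}

\begin{proof}
By \eqref{eq_glob} and (c), $G$ is $\calA$-linear, and by \eqref{eq_globBG}, $G(B)=t$ and $G(\Gamma)=u$. Proposition~\ref{prop_partial} now shows that $\iota$ is $\calA$-linear and takes the stated values on $B$ and $\Gamma$.

Let $M\subset\calA\oplus\calA$ be the submodule generated by $(t,u)$ and $(u,0)$. The projection to the second summand maps $M$ onto $u\calA$, and its kernel in $M$ contains $u\calA\oplus0$. By Lemma~\ref{lem_algebra}(iii) and \eqref{eq_upper},
$$\dim M\geq2\dim u\calA=2\binom{n+1}{2}\geq\dim\Area^{U(n)}.$$
Since $M$ is contained in the image of $\iota$, the map $\iota$ is injective and its image is $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}

By Theorem~\ref{thm_embedding}, $B$ and $\Gamma$ generate $\Area^{U(n)}$, and $\phi B+\psi\Gamma=0$ if and only if
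$$u\phi=0\qquad\text{and}\qquad t\phi+u\psi=0.$$
By Lemma~\ref{lem_algebra}(ii), the first equation holds exactly when $\phi=ap_n$ for some $a\in\calA$. By Lemma~\ref{lem_algebra}(i), the second equation then reads $u(aq_{n-1}+\psi)=0$. This holds exactly when $aq_{n-1}+\psi=bp_n$ for some $b\in\calA$. The solutions are therefore precisely the pairs
$$(\phi,\psi)=a\,(p_n,-q_{n-1})+b\,(0,p_n),\qquad a,b\in\calA,$$
that is, the elements of $I_n$. \qed

\begin{remark}
The proof also shows that $\dim\Area^{U(n)}=n(n+1)$, and that the kernel and the image of $\partial$ both equal $\calA\Gamma\cong\calA/p_n\calA$. Moreover, \eqref{eq_pq} implies that $q_{n-1}$ is the derivative of $p_n$ with respect to $t$. Since $\partial^2=0$ and $\Gamma=\partial B$, the first relation can be written as $p_n(s,t-\partial)B=0$, and the second is its image under $\partial$.
\end{remark}

\begin{bibdiv}
\begin{biblist}

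\bib{abardia_wannerer15}{article}{
   author={Abardia, J.},
   author={Wannerer, T.},
   title={Aleksandrov-Fenchel inequalities for unitary valuations of degree $2$ and $3$},
   eprint={arXiv:1402.6827},
}

\bib{alesker01}{article}{
   author={Alesker, S.},
   title={Description of translation invariant valuations on convex sets with solution of P. McMullen's conjecture},
   journal={Geom. Funct. Anal.},
   volume={11},
   date={2001},
   pages={244--272},
}

\bib{alesker03}{article}{
   author={Alesker, S.},
   title={Hard Lefschetz theorem for valuations, complex integral geometry, and unitarily invariant valuations},
   journal={J. Differential Geom.},
   volume={63},
   date={2003},
   pages={63--95},
}

\bib{alesker06}{article}{
   author={Alesker, S.},
   title={Theory of valuations on manifolds I. Linear spaces},
   journal={Israel J. Math.},
   volume={156},
   date={2006},
   pages={311--339},
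}

\bib{alesker_fu08}{article}{
   author={Alesker, S.},
   author={Fu, J. H. G.},
   title={Theory of valuations on manifolds. III. Multiplicative structure in the general case},
   journal={Trans. Amer. Math. Soc.},
   volume={360},
   date={2008},
   pages={1951--1981},
}

\bib{bernig19}{article}{
   author={Bernig, A.},
   title={Dual area measures and local additive kinematic formulas},
   journal={Geom. Dedicata},
   volume={203},
   date={2019},
   pages={85--110},
   note={arXiv:1703.07991},
}

\bib{bernig_fu06}{article}{
   author={Bernig, A.},
   author={Fu, J. H. G.},
   title={Convolution of convex valuations},
   journal={Geom. Dedicata},
   volume={123},
   date={2006},
   pages={153--169},
}

\bib{bernig_fu11}{article}{
   author={Bernig, A.},
   author={Fu, J. H. G.},
   title={Hermitian integral geometry},
   journal={Ann. of Math. (2)},
   volume={173},
   date={2011},
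   pages={907--945},
}

\bib{bernig_etal14}{article}{
   author={Bernig, A.},
   author={Fu, J. H. G.},
   author={Solanes, G.},
   title={Integral geometry of complex space forms},
   journal={Geom. Funct. Anal.},
   volume={24},
   date={2014},
   pages={403--492},
}

\bib{fu06}{article}{
   author={Fu, J. H. G.},
   title={Structure of the unitary valuation algebra},
   journal={J. Differential Geom.},
   volume={72},
   date={2006},
   pages={509--533},
}

\bib{park02}{thesis}{
   author={Park, H.},
   title={Kinematic formulas for the real subspaces of complex space forms of dimension $2$ and $3$},
   type={Ph.D. thesis},
   organization={University of Georgia},
   date={2002},
}

\bib{schneider75}{article}{
   author={Schneider, R.},
   title={Kinematische Ber\"uhrma\ss e f\"ur konvexe K\"orper und Integralrelationen f\"ur Oberfl\"achenma\ss e},
   journal={Math. Ann.},
   volume={218},
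   date={1975},
   pages={253--267},
}

\bib{wannerer_module}{article}{
   author={Wannerer, T.},
   title={The module of unitarily invariant area measures},
   journal={J. Differential Geom.},
   volume={96},
   date={2014},
   pages={141--182},
   note={arXiv:1207.6481},
}

\bib{wannerer_ig}{article}{
   author={Wannerer, T.},
   title={Integral geometry of unitary area measures},
   journal={Adv. Math.},
   volume={263},
   date={2014},
   pages={1--44},
   note={arXiv:1308.6163},
}

\end{biblist}
\end{bibdiv}

\end{document}
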